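\documentclass[draftcls,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RCO}{\mathcal{R}_{\mathsf{CO}}}

\title{Distributed Computing for Sums and Types:\\ The Rate Region with Separate Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
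\maketitle

\begin{abstract}
Correlated i.i.d.\ sources are compressed by any number of separate encoders. The decoder must compute their joint type, or the sum of a symbol-wise function, with an error negligible compared with the statistical fluctuation of that quantity. The rate region is determined for all sources with full support, and for a class of functions that includes the joint type, the Hamming distance, the inner product and almost every sum. It is the Slepian-Wolf region with the constraint on the total rate deleted, that is, the region of communication for omniscience. For two encoders it is $R_1\ge H(X_1|X_2)$, $R_2\ge H(X_2|X_1)$. The same region is optimal for computing a threshold of the sum with vanishing error probability. It is also the exact region in which multiterminal parameter estimation is as efficient as centralized estimation, which answers a question from the theory of Han and Amari. The codes are explicit and need no symmetry of the source: each encoder cuts its data into short rows and sorts them. For two encoders they are universal.
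\end{abstract}

\section{Introduction}

We consider $L$ encoders that observe correlated sources $X_1^n,\dots,X_L^n$ and send separate messages to a decoder. The decoder is interested in a statistic
\begin{align}\label{eq:T}
T_n=\sum_{t=1}^n f(X_1(t),\dots,X_L(t)),
\end{align}
such as the joint type or the Hamming distance. Slepian-Wolf (SW) coding \cite{SW} is always sufficient. The question is which of its rate constraints are really needed.

This question has been pursued in two bodies of work. The first is distributed computing. Ahlswede and Csisz\'ar \cite{AC} proved that, for two sources with full support, the exact joint type requires rate $H(X_1|X_2)$ when $X_2^n$ is available at the decoder. Kuzuoka and Watanabe \cite{KW} found the optimal rate with such side-information for types and modulo-sums of general symbol-wise functions. They left open the case where both sources are encoded, and singled out the sum rate as the obstacle. For that case, conditions under which the whole SW region is needed are known \cite{AC,HK,KW15,W}. They do not determine the region for statistics of the form \eqref{eq:T}.

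The second is statistical inference under multiterminal compression \cite{ZB,AB,HA95,HA98}. Here $f$ is the score of a parametric family, and one asks at which rates the estimation is as accurate as with uncompressed data. The estimator of Han and Amari does not reach this accuracy outside the SW region; see the account in \cite{EL}. El Gamal and Lai \cite{EL} showed that the SW sum rate is unnecessary for certain symmetric families, in which the modulo-sum of the sources is a sufficient statistic and K\"orner-Marton coding \cite{KM} applies. To our knowledge, the region was not known for general families, even for two binary sources.

\subsection{Contributions}

We determine the rate region for computing $T_n$ with error $o(\sqrt n)$. Guessing the mean of $T_n$ already gives error $O(\sqrt n)$, so this is the accuracy at which the decoder learns the fluctuation of the actual sample. For sources with full support and \emph{cut-informative} $f$, the region is
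\begin{align}\label{eq:CO}
\RCO(P):=\Big\{R:\ \sum_{i\in S}R_i\ge H(X_S|X_{S^c})\ \text{ for all }\ \emptyset\ne S\subsetneq\{1,\dots,L\}\Big\}
\end{align}
(Theorem \ref{thm:main}). This is the region of communication for omniscience of Csisz\'ar and Narayan \cite{CN}. Its minimum sum rate is $H(X_1,\dots,X_L)$ minus the secret key capacity of the source. Thus the saving over SW coding is exactly the secret key capacity, which is $I(X_1\wedge X_2)$ for $L=2$. The theorem also shows that \eqref{eq:CO} is the region for computing a threshold of $T_n$, a single bit, with vanishing error probability.

The codes do not need to know the source distribution exactly, and for two encoders they do not need to know it at all (Theorem \ref{thm:universal}). It follows that \eqref{eq:CO} is the region for efficient estimation in any smooth parametric family with full support and cut-informative score (Theorem \ref{thm:estimation}). At lower rates, the constraint on the total rate can likewise be deleted for any choice of quantizers (Corollary \ref{cor:lossy}).

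The main new step is the direct part. K\"orner and Marton gain over SW coding by letting all encoders discard the same translation of their data, which requires an additive symmetry. We let them discard the same \emph{permutation} of short rows of data, which is a symmetry of every i.i.d.\ source. Two ingredients are known. One is that a multiset is cheaper to describe than a sequence \cite{VG}. The other is that shuffled correlated databases can be matched by joint typicality, up to a size governed by the mutual information \cite{SGE,DCK}; see \cite{Multi} for several Gaussian databases. We add an arrangement of the rows that reaches every point of \eqref{eq:CO}, and a variance bound showing that matching errors are harmless at the scale $\sqrt n$.

The converse is a mean-square version of the method of \cite{KW}, in which the decoder is run on perturbed side-information. It is combined with a recursion over the terminals in the spirit of \cite{W}. Linear lower bounds at accuracy $\sqrt n$, without the exact constant, are familiar from the Gap-Hamming problem \cite{JKS}.

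We do not determine the region for computing the joint type with no error at all; see Sec.~\ref{sec:conclusion}.

\subsection{Organization of Paper}

Sec.~\ref{sec:problem} states the problem, and Sec.~\ref{sec:idea} explains the code for two encoders. Sec.~\ref{sec:known} contains the coding theorem for a known source. Sec.~\ref{sec:unknown} treats unknown sources and parameter estimation. Sec.~\ref{sec:conclusion} lists what remains open. The lemmas are proved in the appendices.

\subsection{Notation}

Let $\cL=[1:L]$ with $L\ge2$, and let $\cX=\cX_1\times\dots\times\cX_L$ with $2\le|\cX_i|<\infty$. A subset of $\cL$ is \emph{proper} if it is neither empty nor $\cL$. We write $X_S=(X_i:i\in S)$, $X=X_\cL$ and $R_S=\sum_{i\in S}R_i$. The type of a sequence $z$ is $P_z$, and $H_Q$ is entropy under the distribution $Q$. The Euclidean norm is $\|\cdot\|$ and the binary entropy is $h(\cdot)$. Logarithms are binary, except for $\ln$. Standard bounds of the method of types \cite[Ch.~2]{CK} are used freely.

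\section{Problem Formulation}\label{sec:problem}

Let $X(1),\dots,X(n)$ be i.i.d.\ with distribution $P$ on $\cX$. We call $P$ \emph{positive} if it has full support. Encoder $i$ maps $X_i^n=(X_i(1),\dots,X_i(n))$ to a message $M_i\in\cM_n^{(i)}$, and the decoder observes $M=(M_1,\dots,M_L)$. A sequence of codes \emph{has rate} $R=(R_1,\dots,R_L)$ if
\[
\limsup_{n\to\infty}\frac1n\log|\cM_n^{(i)}|\le R_i,\qquad i\in\cL .
\]
Fix $f:\cX\to\mathbb{R}^d$, define $T_n$ by \eqref{eq:T}, and let $\mu=\Ex f(X)$. If $f(x)$ is the indicator vector of $x$, then $T_n/n$ is the joint type $P_{X^n}$.

\begin{definition}[Rate Region]
The region $\cR(P|f)$ consists of the rates of those sequences of codes whose outputs $\hat T_n$ satisfy $(\hat T_n-T_n)/\sqrt n\to0$ in probability.
\end{definition}

\begin{definition}[Threshold Function]
For $d=1$ and a constant $\tau\in\mathbb R$, let
\[
F_n=\bm 1[T_n\ge n\mu+\tau\sqrt n].
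\]
The region $\cR_\tau(P|f)$ consists of the rates of those sequences of codes that output $F_n$ with error probability tending to $0$.
\end{definition}

Both regions are closed, by a diagonal argument. The second is a rate region for function computation in the usual sense \cite{AC,HK,KW}.

\section{Motivating Idea}\label{sec:idea}

This section is informal. Let $L=2$ and $I=I(X_1\wedge X_2)$. Cut the data into rows of $k$ samples, where $k$ is of order $\log n$, and collect the rows into groups of $\nu=2^{ka}$. Each encoder sends only the \emph{multiset} of its rows in each group. Discarding the order saves about $\log\nu!\approx\nu ka$ bits per group, or $a$ bits per sample. The rates are therefore $H(X_1)-a$ and $H(X_2)-a$.

The decoder now pairs the rows of the two multisets by joint typicality. A wrong pair is typical with probability about $2^{-kI}$, so a row has about $2^{-k(I-a)}$ wrong partners. This is small for every $a<I$. The decoder thus recovers most of the pairs of rows, though not their positions, and $T_n$ does not depend on the positions. Letting $a\uparrow I$, \emph{both} encoders save $I$.

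Two points need care. First, a fraction $n^{-\gamma}$ of the rows is paired wrongly or not at all, for some small $\gamma>0$. The resulting error can be much larger than $\sqrt n$. It is, however, almost entirely a deterministic bias. We let the decoder add up the contributions of all typical pairs, show that the variance of the error is $o(n)$, and subtract the bias.

Second, for $L\ge3$ the encoders should not all discard the same information. We arrange the rows in an $(L+1)$-dimensional array. One coordinate is discarded by every encoder, and each of the others by exactly one encoder. The inequalities \eqref{eq:CO} turn out to be just what the decoder needs to reassemble the rows.

\section{Results for Known Sources}\label{sec:known}

\subsection{Cut-Informative Functions}

For a proper set $S$, write $x_S\sim x_S'$ if $f(x_S,y)-f(x'_S,y)$ does not depend on $y\in\cX_{S^c}$. This is the real-valued counterpart of the partition used for modulo-sums in \cite{KW}.

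\begin{definition}[Cut-Informative Function]
The function $f$ is \emph{cut-informative} if every proper set $S$ contains an index $i$ such that $x_S\sim x'_S$ implies $x_i=x_i'$.
\end{definition}

\begin{example}\label{ex:informative}
The following functions are cut-informative.
\begin{itemize}
\item The indicator vector of $x$, which gives the joint type.
\item For $L=2$ and $\cX_1=\cX_2$, the function $\bm1[x_1\ne x_2]$, which gives the Hamming distance.
\item For real alphabets, the vector $(x_ix_j)$ indexed by the edges of a connected graph on $\cL$. To see this, take an edge that leaves $S$. This covers the inner product and the sufficient statistics of Ising models.
\item Every $f$ outside a finite union of proper linear subspaces, since each relation $x_S\sim x'_S$ with $x_S\ne x'_S$ is a nontrivial linear condition on $f$.
\end{itemize}
\end{example}

The next lemma identifies what the decoder necessarily learns across one cut. Let $(U^n,Y^n)$ be i.i.d.\ with a positive distribution on $\cU\times\cY$. Define $T_n$ and $F_n$ from $f:\cU\times\cY\to\mathbb R^d$ as before. Let $[u]$ be the class of $u$ under $\sim$, and let $[U]^n$ be the sequence of classes.

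\begin{lemma}\label{lem:cut}
Let $W_n$ be a function of $U^n$. Suppose that, from $(W_n,Y^n)$, one can either
\begin{enumerate}
\item[(a)] compute $\hat T_n$ with $(\hat T_n-T_n)/\sqrt n\to0$ in probability, or
\item[(b)] compute $F_n$ with vanishing error probability (where $d=1$).
\end{enumerate}
Then $H([U]^n|W_n,Y^n)=o(n)$.
\end{lemma}

The proof is in Appendix \ref{app:cut}.

\subsection{Coding Theorem}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For every $P$ and $f$, we have $\RCO(P)\subseteq\cR(P|f)$. Moreover, at every rate in $\RCO(P)$ there are codes with $\Ex\|\hat T_n-T_n\|^2=o(n)$.
\item[(b)] If $P$ is positive and $f$ is cut-informative, then
\[
\cR(P|f)=\RCO(P).
\]
If in addition $d=1$, then $\cR_\tau(P|f)=\RCO(P)$ for every $\tau$.
\end{enumerate}
\end{theorem}

\begin{example}
For any positive pair of binary sources, deciding whether the Hamming distance is at least its mean is possible if and only if $R_1\ge H(X_1|X_2)$ and $R_2\ge H(X_2|X_1)$. For a doubly symmetric source these rates are achieved by K\"orner-Marton coding. The theorem shows that the symmetry is unnecessary.
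\end{example}

\begin{example}
Let $X_1$ be uniform on $256$ letters. Let $X_2=X_1$ with probability $0.99$, and let $X_2$ be uniform on the other letters otherwise. The joint type is not a function of the difference of the two sequences. The SW sum rate is about $8.16$ bits, while the optimal sum rate for the joint type at accuracy $o(n^{-1/2})$ is about $0.32$ bits.
\end{example}

\begin{remark}\label{rem:necessary}
For $L=2$ and positive $P$, cut-informativeness is also necessary for $\cR(P|f)=\RCO(P)$. Suppose that $x_1\sim x_1'$ for two distinct letters. We can write $f(x_1,x_2)=f'([x_1],x_2)+f''(x_1)$, and encoder 1 can send $\sum_tf''(X_1(t))$ with $O(\log n)$ bits. Hence $R_1=H([X_1]|X_2)<H(X_1|X_2)$ is achievable when $R_2$ is large.
\end{remark}

Part (a) also applies to quantized sources, and so gives an improvement at every accuracy.

\begin{corollary}\label{cor:lossy}
Let $U_i$ be any function of $X_i^\ell$, let $U=(U_1,\dots,U_L)$, and let
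\[
D=\frac1\ell\Ex\big\|T_\ell-\Ex[T_\ell|U]\big\|^2 .
\]
If $\ell R\in\RCO(P_U)$, there are codes of rate $R$ with $\limsup_n n^{-1}\Ex\|\hat T_n-T_n\|^2\le D$.
\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm:main}(a) to $\lfloor n/\ell\rfloor$ copies of $U$ and the function $\Ex[T_\ell|U]$. The residuals $T_\ell-\Ex[T_\ell|U]$ of different blocks are independent with mean zero, and the leftover samples contribute $O(1)$. The triangle inequality in $L^2$ gives the claim.
\end{IEEEproof}

Thus two quantizers can be operated at the rates $H(U_1|U_2)/\ell$ and $H(U_2|U_1)/\ell$ simultaneously. Conveying their outputs by binning would also require $R_1+R_2\ge H(U_1,U_2)/\ell$.

\subsection{Sorting Code}\label{sec:code}

A \emph{design} consists of numbers $a_0,a_1,\dots,a_L$ and $\rho_1,\dots,\rho_L$ with
\[
0\le a_0\le a_i\le\log|\cX_i|,\qquad \rho_i\ge0\qquad(i\in\cL).
\]
For nonempty $B\subseteq\cL$, put $a_B=a_i$ if $B=\{i\}$, and $a_B=a_0$ if $|B|\ge2$. For a partition $\cB$ of $\cL$ into at least two blocks, put
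\[
a(\cB)=\sum_{B\in\cB}a_B-a_0,\qquad D_\cB(Q)=\sum_{B\in\cB}H_Q(X_B)-H_Q(X).
\]
Note that $a(\cB)\ge\max_{B\in\cB} a_B\ge a_0\ge0$. For $\varepsilon>0$, let $\cA(\varepsilon)$ be the set of distributions $Q$ on $\cX$ such that
\begin{align}
H_Q(X_i)&\le\rho_i+a_i-\varepsilon&&\text{for all }i\in\cL,\label{eq:A1}\\
D_\cB(Q)&\ge a(\cB)+\varepsilon&&\text{for all }\cB\text{ with }a(\cB)>0.\label{eq:A2}
\end{align}
By uniform continuity, there is $\lambda=\lambda(\varepsilon)>0$ such that changing $Q$ by at most $\lambda$ in $\ell_1$ norm changes every $H_Q(X_i)$ and $D_\cB(Q)$ by at most $\varepsilon$. In particular,
\begin{align}\label{eq:cont}
P\in\cA((j+1)\varepsilon),\ \|Q-P\|_1\le\lambda\quad\Longrightarrow\quad Q\in\cA(j\varepsilon)\qquad(j=1,2,\dots).
\end{align}

\emph{The array.} Fix a design, $\varepsilon>0$ and a row length $k$. Let
\[
\nu_B=2^{\lfloor ka_B\rfloor},\qquad N_0=2^{\lfloor ka_0\rfloor},\qquad N_i=\nu_{\{i\}}/N_0,\qquad N=N_0N_1\cdots N_L .
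\]
These are powers of two, and $N\le\prod_i\nu_{\{i\}}\le|\cX|^k$. Arrange $Nk$ samples into rows $Z[r]\in\cX^k$, indexed by
\[
r=(r_0,r_1,\dots,r_L)\in\cI:=[1:N_0]\times[1:N_1]\times\dots\times[1:N_L].
\]
Encoder $i$ observes the components $Z_i[r]\in\cX_i^k$. A \emph{position} is a vector $p\in[1:N_1]\times\dots\times[1:N_L]$. The \emph{$i$-plane} through $p$ is
\[
\Pi_i(p)=\{r\in\cI:\ r_j=p_j\text{ for all }j\in\cL\setminus\{i\}\}.
\]
For each $i$, the distinct $i$-planes partition $\cI$. For nonempty $B\subseteq\cL$,
\begin{align}\label{eq:planes}
\Big|\bigcap_{i\in B}\Pi_i(p)\Big|=\nu_B .
\end{align}

\emph{Encoding.} Encoder $i$ replaces by a blank every row $Z_i[r]$ whose type has entropy larger than $\rho_i+a_i$. For each $i$-plane, it then sends the multiset of the rows in that plane.

Let $\nu=\nu_{\{i\}}\ge2^{ka_i-1}$. Including the blank, a row takes at most $\Lambda\le2(k+1)^{|\cX_i|}2^{k(\rho_i+a_i)}$ values. The number of multisets is therefore at most
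\begin{align}\label{eq:rate}
\binom{\Lambda+\nu}{\nu}\le\big(e(1+\Lambda/\nu)\big)^{\nu}\le\big(5e(k+1)^{|\cX_i|}2^{k\rho_i}\big)^{\nu}.
\end{align}
A plane contains $\nu k$ samples, so the rate is at most $\rho_i+O((\log k)/k)$.

\emph{Decoding.} A \emph{candidate} is a tuple $c=(r^1,\dots,r^L)\in\cI^L$ for which there is a position $p$ with $r^i\in\Pi_i(p)$ for all $i$. Since $L\ge2$, this $p$ is unique. Put
\[
Z(c)=(Z_1[r^1],\dots,Z_L[r^L])\in\cX^k,\qquad \cT=\{z\in\cX^k:P_z\in\cA(\varepsilon)\}.
\]
The candidate is \emph{accepted} if $Z(c)\in\cT$. For each $x\in\cX$, the decoder computes
\begin{align}\label{eq:G}
G(x)=\sum_{c}kP_{Z(c)}(x)\,\bm1[Z(c)\in\cT].
\end{align}
For each $p$, the sum runs over all choices of one row from each plane $\Pi_i(p)$. By \eqref{eq:A1}, a candidate containing a blanked row is never accepted. Hence $G(x)$ is determined by the messages.

Let $K(x)$ be the number of occurrences of $x$ among the $Nk$ samples. The following lemma, proved in Appendix \ref{app:variance}, is the core of the direct part.

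\begin{lemma}\label{lem:variance}
For every design and $\varepsilon>0$ there are $\gamma_0>0$ and $k_0$ such that, for all $k\ge k_0$, $P\in\cA(2\varepsilon)$ and $x\in\cX$,
\[
\Var_P\big(G(x)-K(x)\big)\le Nk\,2^{-\gamma_0k}.
\]
\end{lemma}

\emph{Block length $n$.} Put
\[
k=\Big\lfloor\frac{\log n}{2\log|\cX|}\Big\rfloor,\qquad \gamma=\min\Big\{\frac{\gamma_0}{4\log|\cX|},\frac14\Big\}.
\]
Let $N^*\le2\sqrt n$ be the least power of two that is at least $|\cX|^k$, so that $N$ divides $N^*$. Let $n'$ be the largest multiple of $kN^*$ not exceeding $n-n^{1-\gamma}$. The first $n'$ samples are divided into arrays and encoded as above. The last $m=n-n'$ samples are sent uncoded. Since $n^{1-\gamma}\le m=o(n)$, the code has rate $(\rho_1,\dots,\rho_L)$.

Let $\bar G(x)$ be the sum of $G(x)$ over the arrays, plus the number of occurrences of $x$ among the uncoded samples. Put
\[
\Delta(x)=\bar G(x)-nP_{X^n}(x),\qquad b_x(Q)=\Ex_Q\Delta(x).
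\]
Then $\Delta(x)$ is the sum of $G(x)-K(x)$ over the independent arrays. For large $n$, Lemma \ref{lem:variance} gives
\begin{align}\label{eq:vn}
\sup_{Q\in\cA(2\varepsilon)}\Var_Q\Delta(x)\le v_n:=n2^{-\gamma_0k}=O(n^{1-2\gamma}).
\end{align}

No random codebook is involved. The decoder examines at most $N^L\le n^{L/2}$ candidates per array.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{IEEEproof}[Converse part]
Let $P$ be positive and $f$ cut-informative. Take codes of rate $R$ as in the definition of $\cR(P|f)$ or of $\cR_\tau(P|f)$. We show by induction on $|S|$ that, for every proper $S$,
\begin{align}\label{eq:induction}
H(X_S^n|M_S,X_{S^c}^n)=o(n).
\end{align}
The messages $M_{S^c}$ are functions of $X_{S^c}^n$. Hence Lemma \ref{lem:cut} applies with $U=X_S$, $Y=X_{S^c}$ and $W_n=M_S$. For some $i\in S$, the class of $x_S$ determines $x_i$, and so
\[
H(X_i^n|M_S,X_{S^c}^n)=o(n).
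\]
This is \eqref{eq:induction} if $S=\{i\}$. Otherwise let $S'=S\setminus\{i\}$. By the chain rule and the induction hypothesis,
\[
H(X_S^n|M_S,X_{S^c}^n)\le H(X_i^n|M_S,X_{S^c}^n)+H(X_{S'}^n|M_{S'},X_{(S')^c}^n)=o(n).
\]
From \eqref{eq:induction},
\[
\sum_{i\in S}\log|\cM_n^{(i)}|\ge I(M_S\wedge X_S^n|X_{S^c}^n)=nH(X_S|X_{S^c})-o(n).
\]
Therefore $R\in\RCO(P)$.
\end{IEEEproof}

\begin{IEEEproof}[Direct part]
Let $R\in\RCO(P)$. We may assume that $R_\cL\le H(X)$. Otherwise $R$ lies in the SW region, and it dominates a point of that region with total rate $H(X)$.\footnote{Lower the coordinates until none can be lowered within the SW region. Each index then belongs to a set whose constraint is tight. Since $S\mapsto H(X_S|X_{S^c})$ is supermodular, unions of such sets are tight, and so $\cL$ is tight.} Put
\[
a_0^\circ=H(X)-R_\cL\ge0,\qquad a_i^\circ=H(X_i)-R_i .
\]
For a proper set $B$, the constraint in \eqref{eq:CO} for $S=B^c$ is equivalent to
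\[
a_0^\circ\le H(X_B)-R_B .
\]
Hence $a_0^\circ\le a_i^\circ\le\log|\cX_i|$, and $a_B^\circ\le H(X_B)-R_B$ for every proper $B$. Summing over the blocks of a partition $\cB$, we obtain
\begin{align}\label{eq:key}
a^\circ(\cB)\le\sum_{B\in\cB}H(X_B)-R_\cL-a_0^\circ=D_\cB(P).
\end{align}

For $0<s<1$, take the design
\begin{align}\label{eq:design}
a_j=(1-s)a_j^\circ\quad(0\le j\le L),\qquad \rho_i=H(X_i)-a_i+s=R_i+s(a_i^\circ+1).
\end{align}
If $a(\cB)>0$, then \eqref{eq:key} gives $D_\cB(P)-a(\cB)\ge s\,a^\circ(\cB)>0$. Thus $P\in\cA(4\varepsilon)$ for some $\varepsilon>0$. Use the sorting code with this design and this $\varepsilon$, and output
\[
\hat T_n=\sum_{x\in\cX}\big(\bar G(x)-b_x(P)\big)f(x).
\]
Then $\hat T_n-T_n=\sum_x(\Delta(x)-b_x(P))f(x)$, and \eqref{eq:vn} gives
\[
\Ex\|\hat T_n-T_n\|^2=O(n^{1-2\gamma}).
\]
As $s\downarrow0$ we have $\rho_i\to R_i$. A diagonal argument now proves part (a).

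For the threshold function, output $\bm1[\hat T_n\ge n\mu+\tau\sqrt n]$. For every $\delta>0$, the error probability is at most
\[
\Pr\big(|\hat T_n-T_n|>\delta\sqrt n\big)+\Pr\big(|T_n-n\mu-\tau\sqrt n|\le\delta\sqrt n\big).
\]
The first term tends to $0$. Under the assumptions of part (b), $f(X)$ has positive variance, so the second term is $O(\delta)+o(1)$ by the central limit theorem. Since $\delta$ is arbitrary, the error probability vanishes.
\end{IEEEproof}

\section{Results for Unknown Sources}\label{sec:unknown}

\subsection{Coding Theorems}

The decoder above used $P$ only to subtract the bias. This can be avoided.

\begin{theorem}\label{thm:universal}
Let $R_1,\dots,R_L\ge0$ and $\delta>0$. In each of the following cases there are $\gamma>0$ and a single sequence of codes of rate $(R_1+\delta,\dots,R_L+\delta)$ whose outputs $\hat P_n$ satisfy
\begin{align}\label{eq:universal}
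\sup_{P\in\cN}\Ex_P\|\hat P_n-P_{X^n}\|^2=O(n^{-1-\gamma}).
\end{align}
\begin{enumerate}
\item[(a)] $L$ is arbitrary, $R\in\RCO(P_0)$, and $\cN$ is a sufficiently small neighborhood of $P_0$.
\item[(b)] $L=2$ and $\cN=\{P:\ H_P(X_1|X_2)\le R_1,\ H_P(X_2|X_1)\le R_2\}$.
\end{enumerate}
\end{theorem}

Now let $\{P_\theta\}$ be a family of positive distributions on $\cX$, twice continuously differentiable in a parameter $\theta$ from an open subset of $\mathbb R^d$. Let $s_\theta=\nabla_\theta\ln P_\theta$ be the score and $J(\theta)$ the Fisher information matrix. An estimator $\hat\theta_n$ is \emph{efficient at $\theta$} if, under $P_\theta$,
\begin{align}\label{eq:efficient}
\sqrt n(\hat\theta_n-\theta)-\frac1{\sqrt n}J(\theta)^{-1}\sum_{t=1}^ns_\theta(X(t))\to0\quad\text{in probability}.
\end{align}
This is the standard characterization of regular estimators with the optimal limit law $N(0,J(\theta)^{-1})$ for uncompressed data \cite[Lemma 8.14]{vdV}. For given encoders, let $J_n(\theta)$ be the Fisher information matrix of the messages $M$.

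\begin{theorem}\label{thm:estimation}
Suppose that $J(\theta_0)$ is nonsingular.
\begin{enumerate}
\item[(a)] If $R$ is in the interior of $\RCO(P_{\theta_0})$, there is a sequence of codes of rate $R$ whose output is efficient at every $\theta$ in a neighborhood of $\theta_0$.
\item[(b)] If $s_{\theta_0}$ is cut-informative and codes of rate $R$ yield an estimator that is efficient at $\theta_0$, then $R\in\RCO(P_{\theta_0})$.
\item[(c)] If $s_{\theta_0}$ is cut-informative, then encoders of rate $R$ with $J_n(\theta_0)/n\to J(\theta_0)$ exist if and only if $R\in\RCO(P_{\theta_0})$.
\end{enumerate}
\end{theorem}

\begin{example}
The score is cut-informative for the family of all positive distributions on $\cX$, and for the Ising model with unknown couplings on any connected graph. For two binary sources, it is cut-informative exactly when the log odds ratio
\[
\ln\frac{P_\theta(0,0)P_\theta(1,1)}{P_\theta(0,1)P_\theta(1,0)}
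\]
has nonzero gradient at $\theta_0$. If that gradient is zero, the score has the form $s'(x_1)+s''(x_2)$, and the marginal types carry the full Fisher information at rate zero. So the region for full Fisher information is now determined for every smooth family of positive binary pairs.
\end{example}

\subsection{Proof of Theorems \ref{thm:universal} and \ref{thm:estimation}}

\begin{IEEEproof}[Proof of Theorem \ref{thm:universal}(a)]
Take the design \eqref{eq:design} for $P_0$, with $s$ so small that $\rho_i\le R_i+\delta$, and take $\varepsilon$ with $P_0\in\cA(4\varepsilon)$. By \eqref{eq:cont}, $\cA(3\varepsilon)$ contains a neighborhood of $P_0$. We prove \eqref{eq:universal} with $\cN=\cA(3\varepsilon)$.

Let $\tilde P$ be the type of the $m$ uncoded samples. The decoder outputs
\[
\hat P_n(x)=\frac1n\big(\bar G(x)-b_x(\tilde P)\big),
\]
clipped to $[0,1]$. Clipping does not increase the error. The event $\|\tilde P-P\|_1>\lambda$ has probability at most $(m+1)^{|\cX|}2^{-m\lambda^2/2}$, so its contribution to \eqref{eq:universal} is negligible, uniformly in $P$.

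Suppose that $\|\tilde P-P\|_1\le\lambda$, and let $Q_u=(1-u)P+u\tilde P$ for $0\le u\le1$. By \eqref{eq:cont}, $Q_u\in\cA(2\varepsilon)$. Almost surely, the support of $\tilde P$ is contained in that of $P$. For $u<1$, differentiating the finite sum that defines $b_x$ gives
\[
\frac{d}{du}b_x(Q_u)=\mathrm{Cov}_{Q_u}\Big(\Delta(x),\ \sum_{t=1}^{n'}\frac{\tilde P(X(t))-P(X(t))}{Q_u(X(t))}\Big).
\]
Put $\chi^2=\sum_{y:P(y)>0}(\tilde P(y)-P(y))^2/P(y)$. Since $Q_u\ge(1-u)P$, the second argument of the covariance has variance at most $n\chi^2/(1-u)$. The Cauchy-Schwarz inequality, \eqref{eq:vn} and $\int_0^1(1-u)^{-1/2}du=2$ now yield
\[
|b_x(\tilde P)-b_x(P)|\le2\sqrt{v_nn\chi^2}.
\]
Before clipping,
\[
n\big(\hat P_n(x)-P_{X^n}(x)\big)=\big(\Delta(x)-b_x(P)\big)+\big(b_x(P)-b_x(\tilde P)\big).
\]
Since $\Ex\chi^2\le|\cX|/m$ and $m\ge n^{1-\gamma}$, the second moment of this quantity on the event $\|\tilde P-P\|_1\le\lambda$ is at most
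\[
2v_n+8|\cX|v_nn/m=O(n^{1-\gamma}).
\]
Dividing by $n^2$ and summing over $x$ proves \eqref{eq:universal}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:universal}(b)]
Let $\varepsilon=\delta/9$ and $\rho_i=R_i+\delta$. Encoder $i$ computes the entropy $h_i$ of the type of its own uncoded samples, and chooses
\[
a_i=\varepsilon\max\big\{0,\ \lfloor(h_i-R_i)/\varepsilon\rfloor-4\big\}.
\]
The decoder can compute both numbers, and sets $a_0=\min\{a_1,a_2\}$. Only finitely many designs can arise, so $\gamma_0$, $k_0$ and $m$ can be fixed in advance.

Order the rows so that $r_0$ varies fastest. Since $N_1=1$ or $N_2=1$, the $i$-planes are then consecutive groups of $2^{\lfloor ka_i\rfloor}$ rows. Hence each encoder needs to know only its own $a_i$. By \eqref{eq:rate}, the code has rate $(\rho_1,\rho_2)$.

Let $P\in\cN$ and suppose that $\|\tilde P-P\|_1\le\lambda$, so that $|h_i-H(X_i)|\le\varepsilon$. Then $a_i\ge H(X_i)-R_i-6\varepsilon$, which gives
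\[
H(X_i)\le\rho_i+a_i-3\varepsilon .
\]
If $a_i>0$, then also
\[
a_i\le H(X_i)-R_i-3\varepsilon\le I(X_1\wedge X_2)-3\varepsilon .
\]
The only partition is $\cB=\{\{1\},\{2\}\}$, for which $a(\cB)=\max\{a_1,a_2\}$ and $D_\cB(P)=I(X_1\wedge X_2)$. Thus $P\in\cA(3\varepsilon)$ for the chosen design. The uncoded samples are independent of the arrays. Conditioning on them, the estimates in the proof of part (a) apply unchanged.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:estimation}]
(a) Consider the likelihood equation $\sum_xQ(x)s_\theta(x)=0$ for $Q\in\mathbb R^\cX$. It holds at $Q=P_\theta$, where its derivative in $\theta$ is $-J(\theta)$. By the implicit function theorem, it has a continuously differentiable solution $\theta^*(Q)$ near $P_{\theta_0}$. For $\theta$ near $\theta_0$, we have $\theta^*(P_\theta)=\theta$, and the derivative of $\theta^*$ at $P_\theta$ is
\[
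v\mapsto J(\theta)^{-1}\sum_xv(x)s_\theta(x).
\]
By Theorem \ref{thm:universal}(a), there are codes of rate $R$ such that $\sqrt n(\hat P_n-P_{X^n})\to0$ in probability for all $\theta$ near $\theta_0$. Put $\hat\theta_n=\theta^*(\hat P_n)$ when this is defined, and $\hat\theta_n=\theta_0$ otherwise. The delta method gives \eqref{eq:efficient}.

(b) Take $f=s_{\theta_0}$ and $\hat T_n=nJ(\theta_0)(\hat\theta_n-\theta_0)$. By \eqref{eq:efficient}, $(\hat T_n-T_n)/\sqrt n\to0$ in probability. Now apply Theorem \ref{thm:main}(b).

(c) For $f=s_{\theta_0}$, the score of the messages is $\Ex[T_n|M]$. Hence
\[
nJ(\theta_0)-J_n(\theta_0)=\Ex\,\mathrm{Cov}(T_n|M).
\]
This matrix is positive semidefinite, and its trace is $\Ex\|T_n-\Ex[T_n|M]\|^2$. So it is $o(n)$ if and only if $T_n$ can be estimated with mean square error $o(n)$. The claim follows from both parts of Theorem \ref{thm:main}.
\end{IEEEproof}

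\section{Conclusion}\label{sec:conclusion}

For computing sums and types at statistical accuracy, the constraint on the total rate in the SW region is never needed. For positive sources and cut-informative functions, all the other constraints are needed. This determines the rate region for threshold functions and for efficient estimation with any number of encoders.

Two questions remain. The first is the region for the \emph{exact} joint type. For positive sources it lies between the SW region and $\RCO(P)$, by Theorem \ref{thm:main}. Our code does not settle it, because exact matching of databases requires more correlation than almost exact matching \cite{CMK,DCK}.

The second concerns functions that are not cut-informative. A general solution would have to cover $f=(x_1\oplus x_2)x_3$ with a bit $X_3$ independent of $(X_1,X_2)$. By Lemma \ref{lem:cut}, the first two encoders must then convey essentially all of $X_1^n\oplus X_2^n$. This is the modulo-sum problem for asymmetric sources, which is still open; see \cite{TW}.

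\appendices

\section{A Technical Lemma}

\begin{lemma}\label{lem:mse}
Let $V_n$ be any observation. Suppose that, for every $\delta>0$ and all large $n$, there is an estimate $\hat T$, computed from $V_n$ and independent randomness, with $\Pr(\|\hat T-T_n\|>\delta\sqrt n)\le\delta$. Then
\[
\Ex\big\|T_n-\Ex[T_n|V_n]\big\|^2=o(n).
\]
\end{lemma}
\begin{IEEEproof}
It suffices to treat $d=1$. Let $\kappa$ denote clipping to the interval $[n\mu-A\sqrt n,\,n\mu+A\sqrt n]$. Since $\kappa$ is $1$-Lipschitz,
\[
\Ex\big(\kappa(\hat T)-\kappa(T_n)\big)^2\le(\delta^2+4A^2\delta)n .
\]
Since $f$ is bounded, there is a constant $C$ with
\[
\Ex\big(\kappa(T_n)-T_n\big)^2\le\frac{\Ex(T_n-n\mu)^4}{A^2n}\le\frac{Cn}{A^2}.
\]
The conditional mean is at least as good as $\kappa(\hat T)$. Let $n\to\infty$, then $\delta\to0$, and then $A\to\infty$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:cut}}\label{app:cut}

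\begin{IEEEproof}[Case (a)]
We use only the hypothesis of Lemma \ref{lem:mse} for $V_n=(W_n,Y^n)$. By that lemma, $\hat T=\Ex[T_n|W_n,Y^n]$ satisfies $\Ex\|\hat T-T_n\|^2=o(n)$. We may assume that there are at least two classes.

Fix $0<\eta<1$ with $\eta/|\cY|\le\min_{u,y}P(y|u)$. We generate the source as follows. Let $E(1),\dots,E(n)$ be i.i.d.\ bits with mean $\eta$, independent of $U^n$. If $E(t)=1$, draw $Y(t)$ uniformly from $\cY$. Otherwise draw it from the distribution
\[
y\mapsto\frac{P(y|U(t))-\eta/|\cY|}{1-\eta}.
\]
Then $(U^n,Y^n)$ has the correct law. Let $\tilde Y(t)=*$ if $E(t)=1$, and $\tilde Y(t)=Y(t)$ otherwise. Given $(U^n,\tilde Y^n)$, the symbols $Y(t)$ with $E(t)=1$ are independent and uniform.

For a function $\Phi$ of $(U^n,Y^n)$ and an index $t$ with $E(t)=1$, define
\[
\Phi_t(y)=\Ex[\Phi|U^n,\tilde Y^n,Y(t)=y]-\Ex[\Phi|U^n,\tilde Y^n].
\]
For $v:\cY\to\mathbb R^d$, write $\|v\|_\cY^2=|\cY|^{-1}\sum_y\|v(y)\|^2$. Conditionally on $(U^n,\tilde Y^n)$, the variables $\Phi_t(Y(t))$ are projections of $\Phi$ onto mutually orthogonal subspaces. Bessel's inequality gives
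\begin{align}\label{eq:bessel}
\sum_{t:E(t)=1}\|\Phi_t\|_\cY^2\le\Ex\big[\|\Phi\|^2\,\big|\,U^n,\tilde Y^n\big].
\end{align}

Put $\bar f(u,y)=f(u,y)-|\cY|^{-1}\sum_{y'}f(u,y')$. The functions $\bar f(u,\cdot)$ and $\bar f(u',\cdot)$ coincide exactly when $u\sim u'$. Let $d_0>0$ be the least distance, in the norm $\|\cdot\|_\cY$, between two distinct such functions.

For $\Phi=T_n$ we have $\Phi_t=\bar f(U(t),\cdot)$. For $\Phi=\hat T$, the function $\Phi_t$ is obtained by averaging $\hat T$ over uniform values of the erased symbols. It therefore depends only on $W_n$ and on $\tilde Y^{(-t)}:=(\tilde Y(j):j\ne t)$. Let $\xi_t(W_n,\tilde Y^{(-t)})$ be the class $[u]$ for which $\bar f(u,\cdot)$ is nearest to this function, with ties broken by a fixed rule. Note that $\xi_t$ is defined whatever the value of $E(t)$.

If $E(t)=1$ and $\xi_t\ne[U(t)]$, then $\|(\hat T-T_n)_t\|_\cY\ge d_0/2$. Applying \eqref{eq:bessel} to $\Phi=\hat T-T_n$ and taking expectations, we get
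\[
\sum_{t=1}^n\Pr\big(E(t)=1,\ \xi_t\ne[U(t)]\big)\le\frac4{d_0^2}\Ex\|\hat T-T_n\|^2=o(n).
\]
Since $E(t)$ is independent of $(U^n,\tilde Y^{(-t)})$, the left side equals $\eta\sum_t\Pr(\xi_t\ne[U(t)])$. Fano's inequality for each symbol and the concavity of $h$ then give
\[
H([U]^n|W_n,\tilde Y^n)=o(n).
\]
Finally, $\tilde Y^n$ is a function of $(Y^n,E^n)$, so
\[
H([U]^n|W_n,Y^n)\le H(E^n)+H([U]^n|W_n,\tilde Y^n)\le nh(\eta)+o(n).
\]
The left side does not depend on $\eta$, and $\eta$ can be taken arbitrarily small.
\end{IEEEproof}

\begin{IEEEproof}[Case (b)]
Let $\sigma^2=\Ex\,\Var(f(U,Y)|U)$. If $\sigma^2=0$, there is only one class and nothing to prove. Assume $\sigma^2>0$. Fix $0<\eta<1$, put $\ell=\lceil\eta n\rceil$, and reveal $U^\ell$ to the decoder. We show that it can then estimate $T_n$. Put
\[
V=\sum_{t=1}^\ell f(U(t),Y(t)),\qquad \zeta=n\mu+\tau\sqrt n-(T_n-V).
\]
Then $F_n=\bm1[V\ge\zeta]$. The decoder knows $V$, and $\zeta$ depends only on the last $n-\ell$ samples.

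Let $q$ be a constant, to be chosen below. The decoder draws $q$ new copies of $Y^\ell$, independently from $P_{Y^\ell|U^\ell}(\cdot|U^\ell)$. It substitutes each copy for the first $\ell$ symbols of $Y^n$ and runs the given decoder of $F_n$. Each modified sequence has the same joint law with $U^n$ as $Y^n$ has. So, with probability $1-o(1)$, the decoder obtains all the bits $\bm1[V_j\ge\zeta]$, $1\le j\le q$, where $V_j$ is the value of $V$ for the $j$th copy. It also knows $V_1,\dots,V_q$.

Conditionally on $U^n$ and $\zeta$, the $V_j$ are i.i.d.\ sums of independent bounded variables. Their mean is $\bar V=\Ex[V|U^\ell]$, and their variance divided by $n$ tends to $\eta\sigma^2$ in probability. By the Berry-Esseen theorem, the Kolmogorov distance between the conditional law of $(V_j-\bar V)/\sqrt n$ and $N(0,\eta\sigma^2)$ tends to $0$ in probability. Moreover, $(\zeta-\bar V)/\sqrt n$ has mean $\tau$ and bounded variance.

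Hence, for every $\delta>0$ there is $p>0$ such that, for large $n$,
\[
\Pr\big(\zeta\le V_j\le\zeta+\delta\sqrt n\ \big|\ U^n,\zeta\big)\ge p
\]
holds with probability at least $1-\delta/3$. Choose $q$ with $(1-p)^q\le\delta/3$. Let $\hat\zeta$ be the least $V_j$ whose decoded bit is $1$, or $0$ if there is none. For large $n$, we have $|\hat\zeta-\zeta|\le\delta\sqrt n$ with probability at least $1-\delta$. The estimate
\[
\hat T=n\mu+\tau\sqrt n-\hat\zeta+V
\]
of $T_n$ has the same absolute error.

The hypothesis of Lemma \ref{lem:mse} therefore holds for the observation $(W_n,U^\ell,Y^n)$. Applying the proof of case (a) with $(W_n,U^\ell)$ in place of $W_n$, we obtain
\[
H([U]^n|W_n,Y^n)\le\ell\log|\cU|+o(n).
\]
Letting $\eta\downarrow0$ completes the proof.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:variance}}\label{app:variance}

\begin{IEEEproof}
The \emph{pattern} of a candidate $c=(r^1,\dots,r^L)$ is the partition of $\cL$ in which $i$ and $j$ share a block exactly when $r^i=r^j$. Call $c$ \emph{true} if its pattern has one block, and \emph{false} otherwise. The true candidates are the $N$ tuples $(r,\dots,r)$. Hence $G(x)-K(x)=\Gamma_+-\Gamma_-$, where
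\[
\Gamma_+=\sum_{c\text{ false}}kP_{Z(c)}(x)\bm1[Z(c)\in\cT],\qquad
\Gamma_-=\sum_{r\in\cI}kP_{Z[r]}(x)\bm1[Z[r]\notin\cT].
\]
We bound the two variances separately.

\emph{Rejected true candidates.} Since $P\in\cA(2\varepsilon)$, \eqref{eq:cont} shows that $Z[r]\notin\cT$ implies $\|P_{Z[r]}-P\|_1>\lambda$. The rows are independent, so Pinsker's inequality gives
\begin{align}\label{eq:minus}
\Var\,\Gamma_-\le Nk^2(k+1)^{|\cX|}2^{-k\lambda^2/2}.
\end{align}

\emph{Acceptance probability.} Let $\cB=\{B_0,\dots,B_j\}$ be a partition with $j\ge1$, and put
\[
w(\cB)=\frac1{N_0}\prod_{B\in\cB}\nu_B .
\]
Then $w(\cB)\le2^{ka(\cB)+1}$, and $w(\cB)=1$ if $a(\cB)=0$. Fix any $z_{B_0}\in\cX_{B_0}^k$, and draw $Z_{B_1},\dots,Z_{B_j}$ independently from the product distributions $P_{X_{B_1}}^k,\dots,P_{X_{B_j}}^k$. Let $\alpha$ be the probability that the assembled sequence lies in $\cT$.

For a joint type $Q$, at most $2^{k(H_Q(X)-H_Q(X_{B_0}))}$ sequences of type $Q$ extend $z_{B_0}$. Each of them has probability at most $2^{-k\sum_{l\ge1}H_Q(X_{B_l})}$. So the type $Q$ occurs with probability at most $2^{-kD_\cB(Q)}$. By \eqref{eq:A2},
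\begin{align}\label{eq:accept}
w(\cB)\,\alpha\le
\begin{cases}
\beta:=2(k+1)^{|\cX|}2^{-k\varepsilon}&\text{if }a(\cB)>0,\\
1&\text{if }a(\cB)=0.
\end{cases}
\end{align}
This holds for every $z_{B_0}$. From now on, let $k$ be so large that $\beta\le1$.

\emph{Number of accepted false candidates.} There are $N/N_0$ positions. By \eqref{eq:planes}, at most $Nw(\cB)$ candidates have pattern $\cB$. No false candidate has a pattern with $a(\cB)=0$. Indeed, in that case $\nu_B=1$ for every block $B$, so each intersection in \eqref{eq:planes} is the single row $(1,p)$, whereas different blocks must use different rows. Different rows are independent, and there are at most $L^L$ partitions. Thus \eqref{eq:accept} gives
\begin{align}\label{eq:first}
\sum_{c\text{ false}}\Pr(c\text{ is accepted})\le L^LN\beta .
\end{align}

\emph{Overlapping candidates.} Fix a candidate $c$, and condition on the entire contents $Z[r]$ of the at most $L$ rows that it uses. We claim that
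\begin{align}\label{eq:second}
\sum_{c'\text{ sharing a row with }c}\Pr(c'\text{ is accepted}\mid\text{rows of }c)\le2L^{2L+1}.
\end{align}
For such a candidate $c'=(r'^1,\dots,r'^L)$, let $B_0\ne\emptyset$ be the set of $i$ for which $r'^i$ is a row of $c$. Given $B_0$, there are at most $L^L$ choices of $(r'^i:i\in B_0)$. The case $B_0=\cL$ therefore contributes at most $L^L$.

Suppose that $B_0\ne\cL$. Let $B_1,\dots,B_j$ be the blocks of the pattern of $c'$ outside $B_0$, and let $\cB=\{B_0,\dots,B_j\}$. Fix $(r'^i:i\in B_0)$. If $|B_0|\ge2$, these rows determine the position of $c'$. If $B_0=\{i\}$, they leave $N_i$ possible positions. In both cases there are at most $\nu_{B_0}/N_0$ positions. By \eqref{eq:planes}, there are then at most $w(\cB)$ ways to complete $c'$.

For each completion, the $B_0$ component of $Z(c')$ is fixed by the conditioning. The components $B_1,\dots,B_j$ come from distinct rows that $c$ does not use. By \eqref{eq:accept}, these completions contribute at most $1$ in total. There are at most $L\cdot L^L$ choices of the pair $(\cB,B_0)$. The sum in \eqref{eq:second} is thus at most $L^L+L^L\cdot L^{L+1}$, which proves the claim.

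\emph{Variance of $\Gamma_+$.} Terms of $\Gamma_+$ whose candidates share no row are independent. All terms lie in $[0,k]$, so the covariance of any two is at most $k^2$ times the probability that both candidates are accepted. Acceptance of $c$ is determined by the rows of $c$. Combining \eqref{eq:first} and \eqref{eq:second}, we get
\begin{align}\label{eq:plus}
\Var\,\Gamma_+\le2L^{3L+1}Nk^2\beta .
\end{align}

Finally, $\Var(G(x)-K(x))\le2\Var\,\Gamma_++2\Var\,\Gamma_-$. By \eqref{eq:minus} and \eqref{eq:plus}, the lemma holds with any $0<\gamma_0<\min\{\varepsilon,\lambda^2/2\}$ and a threshold $k_0$ that does not depend on $P$.
\end{IEEEproof}

\end{document}
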